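\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\rc}{rc}

\begin{document}
\title{Rainbow connection, Order and Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many colours are needed to make a $\kappa$-connected graph on $n$ vertices rainbow connected? Li, Liu, Chandran, Mathew and Rajendraprasad conjectured that $n/\kappa$ plus a constant is enough. They proved this for $\kappa=2$, and obtained $(2+\varepsilon)n/\kappa+23/\varepsilon^2$ in general. We prove the conjectured bound for every odd $\kappa$, with a constant depending only on $\kappa$.\\
For arbitrary $\kappa$, we show that $(1+o(1))n/\kappa$ colours suffice as $n/\kappa\to\infty$. This is asymptotically best possible.
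\end{abstract}

\maketitle

\section{Introduction}

Suppose we want to colour the edges of a connected graph $G$ so that any two vertices are joined by a \emph{rainbow} path, that is, a path on which no colour repeats. The least number of colours with which this can be done is the rainbow connection number $\rc(G)$, introduced in \cite{CJMZ}. How large can it be if $G$ is $\kappa$-connected and has $n$ vertices? For $n>\kappa$, write $\rc(n,\kappa)$ for the largest possible value.

Chandran, Das, Rajendraprasad and Varma \cite{CDRV} proved that minimum degree $\delta$ forces $\rc(G)\le\frac{3n}{\delta+1}+3$, so $\rc(n,\kappa)\le \frac{3n}{\kappa+1}+3$. Li and Shi \cite{LS} showed that $\rc(n,3)\le\frac{3(n+1)}{5}$. Li, Liu, Chandran, Mathew and Rajendraprasad \cite{LLCMR}, and independently Ekstein et al.\ \cite{Ek}, proved that $\rc(n,2)\le\lceil n/2\rceil$. The paper \cite{LLCMR} also contains the best general bound known to us,
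\[
\rc(n,\kappa)\le(2+\varepsilon)\frac n\kappa+\frac{23}{\varepsilon^2}\qquad(0<\varepsilon<1),
\]
and the following conjecture, which its authors verified for chordal graphs and for graphs of large girth.

\begin{conj}[\cite{LLCMR}]\label{conj}
We have $\rc(n,\kappa)\le n/\kappa+C$, where $C$ is a constant.
\end{conj}

We prove this bound for every fixed odd $\kappa$. This includes $\kappa=3$, the first case left open by the results above. (The case $\kappa=1$ is trivial.)

\begin{thm}\label{odd}
There is an absolute constant $C$ such that for all odd $\kappa\ge3$ and all $n>\kappa$,
\[
\rc(n,\kappa)\le \frac n\kappa+C\kappa^{22}.
\]
\end{thm}

With no assumption on parity, we obtain the conjectured leading term, uniformly in $\kappa$.

\begin{thm}\label{general}
There is an absolute constant $C$ such that for all $n>\kappa\ge2$,
\[
\rc(n,\kappa)\le \frac n\kappa+C\Big(\frac n\kappa\Big)^{22/23}.
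\]
\end{thm}

The term $n/\kappa$ cannot be lowered in either theorem, as a standard example shows.

\begin{prop}\label{lower}
For all $n>\kappa\ge 2$, we have $\rc(n,\kappa)\ge\lfloor n/\kappa\rfloor-1$.
\end{prop}

We have not tried to optimise the exponents. Our results fall short of Conjecture \ref{conj} in two respects: for even $\kappa\ge4$ our error term is unbounded, and for odd $\kappa$ our constant depends on $\kappa$.

Section \ref{strategy} contains a packing lemma and explains how it will be used. Section \ref{oddsec} treats odd connectivity, and Section \ref{gensec} deduces the general bound from the same construction.

\section{Strategy}\label{strategy}

Our starting point is the way Dvo\v{r}\'ak, van Hintum, Shaw and Tiba \cite{DHST} bound the radius of a graph, refining an argument of Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT}. They take two geodesics which stay far from each other, choose well separated vertices on both, and add up the sizes of disjoint neighbourhoods of these vertices. We need the following version of this count.

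A \emph{geodesic} is a shortest path of $G$, and $B_j(z)$ is the set of vertices at distance at most $j$ from $z$. Call $z$ a \emph{$j$-midpoint} if it is the middle vertex of a geodesic with $2j$ edges. If $G$ is $\kappa$-connected and some vertex is at distance more than $a$ from $z$, then the spheres of radii $1,\dots,a$ around $z$ are all separating sets, so
\begin{equation}\label{ball}
|B_a(z)|\ge\kappa a.
\end{equation}

\begin{lemma}\label{packing}
Let $G$ be $\kappa$-connected, let $j\ge1$ and put $s=2j+1$. Suppose that $k$ geodesics have $L$ edges in total, and that any two of them are at distance at least $s$. Then they contain a set $M$ of at least $L/s-k$ vertices which are $j$-midpoints and are pairwise at distance at least $s$. The balls $B_j(z)$ with $z\in M$ are disjoint, and each has at least $\kappa(j-1)$ vertices.
\end{lemma}

\begin{proof}
From each geodesic $x_0\dots x_m$ take the vertices $x_j,x_{j+s},x_{j+2s},\dots$ with index at most $m-j$. There are $\lfloor(m+1)/s\rfloor\ge m/s-1$ of them. The balls are disjoint because $s>2j$, and \eqref{ball} with $a=j-1$ bounds their sizes.
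\end{proof}

As in \cite{LLCMR}, it will be enough to colour a subgraph which comes close to every vertex. We quote this from Basavaraju, Chandran, Rajendraprasad and Ramaswamy \cite{BCRR}; see also \cite{LLCMR}. A one-vertex graph has rainbow connection number $0$.

\begin{thm}[\cite{BCRR}]\label{dom}
Let $G$ be a connected bridgeless graph and let $H$ be a connected subgraph. If every vertex of $G$ is at distance at most $r$ from $H$, then $\rc(G)\le\rc(H)+r(r+2)$.
\end{thm}

Lemma \ref{packing} provides about $\kappa/2$ vertices of $G$ for each edge of $H$. If $H$ is a tree, each edge needs its own colour, and this is the source of the factor $2$ in \cite{LLCMR}. However, an edge on a cycle needs only about half a colour. We therefore start from a tree and close up cycles, using pairs of far apart geodesics whose edges pay for themselves through Lemma \ref{packing}. When no more cycles can be closed, we show that the remaining bridges account for about $\kappa$ vertices each.

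Two elementary facts, on colouring cycles and on turning two geodesics into an ear, are proved in Appendix \ref{app}.

\section{Odd Connectivity}\label{oddsec}

Theorem \ref{odd} rests on two propositions. The first says that for odd $\kappa$ the balls in Lemma \ref{packing} are slightly larger than stated there. A parity effect of this kind is known for the radius \cite{EI}.

\begin{prop}\label{oddball}
Let $\kappa\ge3$ be odd and let $j=21\kappa$. In a $\kappa$-connected graph, every $j$-midpoint $z$ satisfies $|B_j(z)|\ge\kappa(j+4)$.
\end{prop}

The second holds for both parities.

\begin{prop}\label{main}
There is an absolute constant $C_0$ with the following property. Let $\kappa\ge2$, $j\ge5$, $s=2j+1$ and $\frac13\le\theta\le1$. Let $G$ be a $\kappa$-connected graph on $n$ vertices in which $|B_j(z)|\ge\theta\kappa s$ for every $j$-midpoint $z$. Then
\[
\rc(G)\le\frac n\kappa+\frac{4n}{\kappa}\max\Big\{0,\ \frac12+\frac3s-\theta\Big\}+C_0s^{22}.
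\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{odd} assuming Propositions \ref{oddball} and \ref{main}]
Take $j=21\kappa$. By Proposition \ref{oddball}, we may apply Proposition \ref{main} with $\theta=\frac{j+4}{s}=\frac12+\frac{7}{2s}$. The middle term vanishes, and $s\le43\kappa$.
\end{proof}

The first subsection below proves Proposition \ref{oddball}. The second builds the subgraph that we colour, the third counts the vertices belonging to its bridges, and the fourth completes the proof of Proposition \ref{main}.

\subsection{Proof of Proposition \ref{oddball}}

\begin{proof}
Put $a=7\kappa$, so that $j=3a$. Let $z_{-j}\dots z_j$ be a geodesic with $z_0=z$, and define $f(x)=d(z_{-j},x)-j$. Then $f(z_i)=i$, and $f$ changes by at most $1$ along an edge.

The balls $B_{a-1}(z_{2a})$ and $B_{a-1}(z_{-2a})$ lie in $B_j(z)$, and by \eqref{ball} each has at least $\kappa(a-1)$ vertices. We have $f>a$ on the first and $f<-a$ on the second. Let $Y$ be the component containing $z$ of the subgraph induced by $\{x:|f(x)|\le a\}$. We claim that
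\begin{equation}\label{band}
|Y\cap B_j(z)|\ge\kappa a+a-\kappa.
\end{equation}
Given this, $|B_j(z)|\ge3\kappa a+a-3\kappa=\kappa(j+4)$, as required.

First suppose that $Y\not\subset B_j(z)$. Then $Y$ contains $B_a(z)$ and, being connected, a vertex at each of the distances $a+1,\dots,3a$ from $z$. By \eqref{ball}, this gives at least $\kappa a+2a$ vertices.

Now suppose that $Y\subset B_j(z)$. For $|i|\le a$, let $Y_i=\{x\in Y:f(x)=i\}$. If $i'\ge i+2$, then a path from $z_{i+1}$ to $z_j$ stays in $Y$ until $f$ first takes the value $i$ or $i'$. So $Y_i\cup Y_{i'}$ separates these two vertices, and $|Y_i|+|Y_{i'}|\ge\kappa$. Hence at most two of the sets $Y_i$ have fewer than $\kappa/2$ vertices. As $\kappa$ is odd, $|Y|\ge(2a-1)\frac{\kappa+1}{2}$, and \eqref{band} follows.
\end{proof}

\subsection{The construction}

For the rest of the section, $G$, $j$, $s$ and $\theta$ are as in Proposition \ref{main}. Set
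\[
K=3s,\qquad p_i=s(K+1)^i\quad(0\le i\le9),\qquad p=p_9,\qquad \ell=2s+6p(K+1).
\]
Note that $K\ge33$ and $\ell+6p=O(s^{11})$.

We grow a connected subgraph $H$ of $G$ in two stages. Some geodesics of $G$ contained in $H$ are designated as \emph{pieces}. Each new piece will be at distance at least $s$ from all the others.

\medskip
\noindent\emph{First stage.} Start with $H$ consisting of one vertex $o$. As long as some vertex is at distance more than $\ell$ from $H$, choose such a vertex $v$ with $d(o,v)$ as large as possible. Walk from $v$ along a geodesic towards $o$, and stop at the first vertex $w$ with $d(w,H)=s$. Add the path walked to $H$ as a piece, and call $v$ its \emph{tip}. Also add a shortest path from $w$ to the old $H$, which we call a \emph{link}.

Say this happens $t$ times. The result is a tree, and every vertex of $G$ is within distance $\ell$ of it. Each of its pieces has more than $\ell-s$ edges, and its links have $st$ edges in total.

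\begin{claim}\label{tips}
No link is attached to a piece within distance $\ell-2s$ of the tip of that piece.
\end{claim}

\begin{proof}
Consider the link added with the tip $v$, and let $x$ be its end in the old $H$. Then $d(o,x)\le d(o,w)+s<d(o,v)-\ell+2s$. Every earlier tip $v'$ satisfies $d(o,v')\ge d(o,v)$, because $v$ was available when $v'$ was chosen. Hence $d(x,v')>\ell-2s$. Finally, the link meets its own piece only at $w$, and $d(v,w)>\ell-s$.
\end{proof}

Cut the pieces at the vertices where links are attached. This gives at most $2t$ edge-disjoint paths, which we call \emph{stretches}. A stretch containing a tip is \emph{terminal}. By Claim \ref{tips}, there are $t$ terminal stretches, each with at least $6p(K+1)$ edges.

In the second stage, stretches will be shortened or removed, but never created. They will keep the following property.
\begin{itemize}
\item[($*$)] Every edge of a stretch is a bridge of $H$, its inner vertices have degree $2$ in $H$, and the tip of a terminal stretch is a leaf of $H$.
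\end{itemize}

Given the current $H$, choose for each vertex outside $H$ a neighbour which is closer to $H$. Following these choices from a vertex $x$ gives a geodesic $F(x)$ which ends at a nearest vertex $\pi(x)$ of $H$. For $x\in V(H)$, we have $\pi(x)=x$. Note that $\pi$ is constant on $F(x)$.

Write a stretch as $I=v_0v_1\dots v_m$. If $I$ is terminal, we require $v_m$ to be the tip; otherwise both directions of numbering are allowed. Deleting the edges of $I$ splits $H$ into $m+1$ components, one for each $v_i$. The \emph{position} $\phi(x)$ of a vertex $x$ of $G$ is the index $i$ such that $\pi(x)$ lies in the component of $v_i$. By ($*$), we have $\pi(x)=v_{\phi(x)}$ whenever $0<\phi(x)<m$, and also when $I$ is terminal and $\phi(x)=m$.

A \emph{jump} is an edge $xy$ of $G$ such that, for some stretch with $m>2p$, some allowed numbering of it and some $1\le i\le9$,
\[
\phi(x)\le p_{i-1}\qquad\text{and}\qquad\phi(y)>p_i.
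\]

\medskip
\noindent\emph{Second stage.} As long as there is a jump $xy$, say for the stretch $I$, do the following. The edge $xy$ is not in $H$ and $\pi(x)\ne\pi(y)$, so Observation \ref{ear} provides an ear from $\pi(x)$ to $\pi(y)$. Add it to $H$, and designate the at most two geodesics described in that observation as pieces. Then update the stretches as follows, removing any that are left with no edges.

\begin{itemize}
\item Replace $I$ by $v_{\phi(y)}\dots v_m$. The edges of $I$ between $v_{\phi(x)}$ and $v_{\phi(y)}$ now lie on a cycle, and we say that they are \emph{covered} at this step. We say that the first $\phi(x)$ edges of $I$ are \emph{abandoned}.
\item From every other stretch $J$, delete the edges which are no longer bridges. The two ends of the ear were separated by an edge of $I$, so one of them is not on $J$. Its position with respect to $J$ is therefore one of the two extreme values, and is $0$ if $J$ is terminal. So the deleted edges form a segment at one end of $J$, which is the end away from the tip if $J$ is terminal.
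\end{itemize}

In both cases, what remains is a single path, and the ear is not attached to its inner vertices or to its tip. So ($*$) is preserved. We now choose $\pi$ afresh and repeat. The total length of the stretches decreases at each step, so the process stops.

\medskip
From now on, $H$, $\pi$ and the stretches are the final ones. Let $q$ be the number of ears added, let $\sigma$ be the total number of edges in stretches, and let $\mu=e(H)-\sigma$.

\begin{claim}\label{few}
We have $sq\le\mu/K$, and $H$ has at most $\sigma+st+\mu/K$ bridges.
\end{claim}

\begin{proof}
A step with parameter $i$ covers $c\ge p_i-p_{i-1}=Kp_{i-1}$ edges. Thus $s\le c/K$, and the step abandons at most $p_{i-1}\le c/K$ edges. No edge is covered twice, and no covered edge is in a final stretch, so the numbers $c$ sum to at most $\mu$. It remains to note that a bridge of $H$ lies in a stretch, lies in a link, or was abandoned.
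\end{proof}

\subsection{Technical lemma}

For a stretch $I=v_0\dots v_m$, define its \emph{territory} by
\[
U(I)=\begin{cases}\{x:\phi(x)>s\}&\text{if $I$ is terminal,}\\
\{x:s<\phi(x)<m-s\}&\text{otherwise.}\end{cases}
\]
If $x\in U(I)$, then $\pi(x)$ is an inner vertex or the tip of $I$. So different stretches have disjoint territories. Since there are no jumps, we can find about $\kappa$ vertices in $U(I)$ for each edge of $I$.

\begin{lemma}\label{territory}
If a stretch $I$ has $m$ edges, then $|U(I)|\ge\kappa(m-2p-1)$.
\end{lemma}

\begin{proof}
We may assume that $m>2p$. For $1\le i\le9$, let
\[
W_i=\{x:p_{i-1}<\phi(x)\le p_i\}\subset U(I).
\]
As there is no jump, for $2\le i\le8$ every neighbour of a vertex of $W_i$ lies in $W_{i-1}\cup W_i\cup W_{i+1}$. Let $h_i$ be the largest distance from $H$ of a vertex in $W_i$. Choose $k\in\{2,5,8\}$ with $h_k$ minimal, and put $h=h_k$.

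We first find $\kappa h$ vertices near $v_0$. For each $i\in\{2,5,8\}$, take $x\in W_i$ with $d(x,H)=h_i$. The geodesic $F(x)$ lies in $W_i$. Select its vertices whose distance from $H$ is a multiple of $3$ and is at most $h$. There are at least $h/3$ of them, and their closed neighbourhoods are disjoint subsets of $W_{i-1}\cup W_i\cup W_{i+1}$. Let $A$ be the union of these neighbourhoods over the three values of $i$. Since $G$ has minimum degree at least $\kappa$, we have $|A|\ge\kappa h$. Moreover $A\subset U(I)$, and every $x\in A$ satisfies
\[
\phi(x)\le p\qquad\text{and}\qquad d(v_0,x)\le p_8+h+1\le p+h.
\]

If $I$ is not terminal, repeat this with the numbering reversed, obtaining $W'_i$, $k'$, $h'$ and $A'$. If $I$ is terminal, put $h'=0$ and $A'=\emptyset$. In both cases $A'\subset U(I)$ and $|A'|\ge\kappa h'$. As $I$ is a geodesic, every $x\in A'$ satisfies
\[
\phi(x)\ge m-p\qquad\text{and}\qquad d(v_0,x)\ge m-p-h'.
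\]
In particular, $A$ and $A'$ are disjoint.

By Menger's theorem, there are $\kappa$ internally disjoint paths from $v_0$ to $v_m$ in $G$. Let $Q$ be one of them, and let $x$ be its last vertex with $\phi(x)\le p_k$. The next edge of $Q$ is not a jump, so $x\in W_k$. Therefore $d(v_0,x)\le p+h$.

If $I$ is terminal, let $y=v_m$. Otherwise, let $y$ be the first vertex of $Q$ after $x$ with $\phi(y)\ge m-p_{k'}$. The preceding edge of $Q$ is not a jump for the reversed numbering, so $y\in W'_{k'}$. In both cases $d(v_0,y)\ge m-p-h'$, and all vertices of $Q$ strictly between $x$ and $y$ lie in $U(I)$.

For each integer $r$ with $p+h<r<m-p-h'$, one of these vertices is at distance exactly $r$ from $v_0$, and hence lies outside $A\cup A'$. There are at least $m-2p-h-h'-1$ such integers. Summing over the $\kappa$ paths gives
\[
|U(I)|\ge\kappa h+\kappa h'+\kappa(m-2p-h-h'-1)=\kappa(m-2p-1).\qedhere
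\]
\end{proof}

\subsection{Proof of Proposition \ref{main}}

We bound the order of $G$ from below and the number of colours from above, both in terms of $\sigma$, $\mu$ and $t$.

\begin{claim}\label{vertices}
We have $\mu\le4n/\kappa$ and
\[
\frac n\kappa\ge\sigma+\Big(\theta-\frac6K\Big)\mu-5pt.
\]
\end{claim}

\begin{proof}
There are at most $t+2q$ pieces, and they contain all but at most $st+4sq$ edges of $H$. So Lemma \ref{packing} gives a set $M$ of $j$-midpoints on the pieces with
\[
|M|\ge\frac{e(H)}s-2t-6q.
\]
The balls $B_j(z)$ with $z\in M$ are disjoint, and each has at least $\theta\kappa s$ vertices.

Each piece from the first stage has more than $sK$ edges, so $st\le e(H)/K$. Also $sq\le e(H)/K$ by Claim \ref{few}. Hence $n\ge\theta\kappa(1-8/K)e(H)\ge\kappa e(H)/4$, which proves the first assertion.

Let $M'$ consist of the vertices of $M$ which lie on no stretch. A stretch with $m$ edges contains at most $m/s+1$ vertices of $M$, so $|M'|\ge\mu/s-4t-6q$.

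We check that for $z\in M'$, the ball $B_j(z)$ meets no territory. Suppose that $x\in B_j(z)\cap U(I)$. As $z\in V(H)$, we have $d(x,\pi(x))\le j$, so $d(z,\pi(x))<s$. Hence $z$ lies on the piece containing $I$, and is fewer than $s$ steps from $\pi(x)$ along it. But $\pi(x)$ is more than $s$ steps from each end of $I$ other than a tip, and the piece does not continue past its tip. So $z$ lies on $I$, a contradiction.

Adding up the balls and the territories, and using Lemma \ref{territory}, we get
\[
\frac n\kappa\ge\sigma-2t(2p+1)+\theta(\mu-4st-6sq).
\]
The second assertion follows, since $\theta\le1$, $sq\le\mu/K$ and $4s+2\le p$.
\end{proof}

The error term $5pt$ is recovered by cutting back the terminal stretches.

\begin{claim}\label{colours}
There is a connected subgraph $H'$ such that every vertex of $G$ is within distance $\ell+6p$ of $H'$, and
\[
\rc(H')\le\sigma+\Big(\frac12+\frac2K\Big)\mu-5pt.
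\]
\end{claim}

\begin{proof}
Form $H'$ from $H$ by deleting the last $6p$ vertices, starting at the tip, of every terminal stretch which still has at least $6p$ edges. By ($*$), this graph is connected. Every vertex of $G$ is within distance $\ell+6p$ of it.

Each of the $t$ terminal stretches began with at least $6p(K+1)$ edges. If it was removed, or now has fewer than $6p$ edges, then at least $6pK$ of its original edges are counted by $\mu$. This happens for at most $\mu/(6pK)$ of them. So in passing to $H'$ we deleted at least $6pt-\mu/K$ edges, all of them bridges.

The cycle rank of $H'$ is $q\le\mu/K$. By Observation \ref{colouring} and Claim \ref{few},
\begin{align*}
\rc(H')&\le\frac12\Big((\sigma+\mu)+\Big(\sigma+st+\frac\mu K\Big)+\frac\mu K\Big)-\Big(6pt-\frac\mu K\Big)\\
&=\sigma+\Big(\frac12+\frac2K\Big)\mu-\Big(6p-\frac s2\Big)t.
\end{align*}
As $s\le p$, the claim follows.
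\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Since $8/K\le3/s$, Claims \ref{vertices} and \ref{colours} give
\[
\rc(H')\le\frac n\kappa+\Big(\frac12+\frac8K-\theta\Big)\mu\le\frac n\kappa+\frac{4n}\kappa\max\Big\{0,\ \frac12+\frac3s-\theta\Big\}.
\]
The graph $G$ is bridgeless because $\kappa\ge2$. Now apply Theorem \ref{dom} to $H'$, with $r=\ell+6p=O(s^{11})$.
\end{proof}

\section{General problem for connectivity $\kappa\ge2$}\label{gensec}

For general $\kappa$, we use the ball sizes given by Lemma \ref{packing} and let $j$ grow.

\begin{proof}[Proof of Theorem \ref{general}]
Let $G$ be $\kappa$-connected with $n$ vertices. Put $N=n/\kappa>1$, $j=5+\lfloor N^{1/23}\rfloor$ and $s=2j+1$. By \eqref{ball}, the hypothesis of Proposition \ref{main} holds with
\[
\theta=\frac{j-1}{s}=\frac12-\frac3{2s}\ge\frac13.
\]
Hence $\rc(G)\le N+18N/s+C_0s^{22}$. Since $N^{1/23}\le s\le13N^{1/23}$, the last two terms are $O(N^{22/23})$.
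\end{proof}

The lower bound comes from the diameter.

\begin{proof}[Proof of Proposition \ref{lower}]
Split $n$ vertices into $\lfloor n/\kappa\rfloor$ classes of size at least $\kappa$, arranged in a line. Join two vertices if their classes are equal or consecutive. Deleting fewer than $\kappa$ vertices leaves every class non-empty, so the graph is $\kappa$-connected. Every path between the two end classes has at least $\lfloor n/\kappa\rfloor-1$ edges, so at least this many colours are needed.
\end{proof}

A similar example shows why our proof of Theorem \ref{odd} needs $\kappa$ to be odd. For even $\kappa$, arrange many classes of size $\kappa/2$ in a cycle and join them in the same way. This graph is $\kappa$-connected, and $|B_j(z)|=\kappa s/2$ for every vertex $z$. So one cannot take $\theta>\frac12$, and there is no surplus from which to pay for the ends of the ears.

\appendix
\section{Useful observations}\label{app}

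An \emph{ear} of a subgraph $H$ is a path with both ends in $H$ which has no edge or inner vertex in $H$. In a \emph{closed ear}, the two ends coincide. The \emph{cycle rank} of a connected graph $H$ is $e(H)-|V(H)|+1$. The colouring of ears used below is standard, and goes back to Caro, Lev, Roditty, Tuza and Yuster \cite{CLRTY}.

\begin{obs}\label{colouring}
If $H$ is connected and has $e$ edges, $b$ bridges and cycle rank $c$, then $\rc(H)\le\frac12(e+b+c)$.
\end{obs}

\begin{proof}
We build $H$ from a single vertex, keeping the current connected subgraph $H_0$ rainbow connected. Take an edge of $H$ which is not in $H_0$ but has an end in $H_0$. If it is a bridge of $H$, add it and give it a new colour. Otherwise, follow a cycle of $H$ through it until we return to $H_0$. This gives an ear, possibly closed, which contains no bridge of $H$.

If the ear has $m$ edges, put $g=\lceil m/2\rceil$ and colour its edges in order with new colours $1,\dots,g,1,\dots,m-g$. Contracting $H_0$ turns the ear into a cycle of length $m$, in which any $\lfloor m/2\rfloor$ consecutive edges have distinct colours. So any two vertices of this cycle are joined by a rainbow path. If such a path uses the contracted vertex, we complete it by a rainbow path inside $H_0$.

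Each ear raises the cycle rank by one, so there are $c$ ears. They have $e-b$ edges in total. Hence we use at most $b+\frac12(e-b+c)$ colours.
\end{proof}

In the next observation, $H$ is a connected subgraph of $G$, the maps $F$ and $\pi$ are as in Section \ref{oddsec}, and $s\ge3$.

\begin{obs}\label{ear}
Let $xy$ be an edge of $G$, not in $H$, with $\pi(x)\ne\pi(y)$. Then $H$ has an ear from $\pi(x)$ to $\pi(y)$ containing at most two geodesics of $G$ which are at distance more than $s$ from $H$ and from each other, and which include all but at most $4s$ edges of the ear.
\end{obs}

\begin{proof}
Write $X=F(x)$ and $Y=F(y)$. These paths are disjoint because $\pi(x)\ne\pi(y)$. If $x$ or $y$ is in $H$, then $X$, $Y$ and $xy$ form an ear with at most two edges, and we are done.

Otherwise, consider the paths from $X$ to $Y$ which avoid $V(H)$ and have at most $s$ edges. The edge $xy$ is one of them. Choose such a path $L$ whose first vertex $x'$ is as close to $H$ as possible and, subject to this, which is shortest. Then $L$ meets $Y$ only in its last vertex $y'$, and contains no vertex of $X$ closer to $H$ than $x'$. So we obtain an ear by following $X$ from $\pi(x)$ to $x'$, then $L$, and then $Y$ from $y'$ to $\pi(y)$.

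Let $P_X$ consist of the vertices $z$ of $X$ with $s<d(z,H)<d(x',H)$, and let $P_Y$ consist of the vertices $z$ of $Y$ with $s<d(z,H)\le d(y',H)$. Each is a geodesic or is empty. A path with at most $s$ edges starting in $P_X$ avoids $V(H)$, so by the choice of $x'$ it cannot reach $Y$. Hence $P_X$ and $P_Y$ are at distance more than $s$. The edges of the ear outside them number at most $(s+2)+s+(s+1)\le4s$.
\end{proof}

\end{document}
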